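\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\rank}{rank}

\tikzset{tg/.style={circle,draw,fill=green!30,inner sep=0pt,minimum size=3.2mm},
  rb/.style={line width=3pt,draw=black!45},
  lb/.style={font=\scriptsize,inner sep=2.5pt}}
\newcommand{\threetangles}{\node[tg](L) at (-1.4,0){};\node[tg](T) at (0,0){};\node[tg](R) at (1.4,0){};}
\newcommand{\twotangles}{\node[tg](L) at (-1.2,0){};\node[tg](R) at (1.2,0){};}

\begin{document}

\title{Link diagrams with low Turaev genus via a rank formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kim's classification of prime link diagrams with Turaev genus one and two. The Turaev genus of a diagram is the rank modulo two of the matrix that counts the non-alternating edges shared by black and white faces. In rank one, the graph dual to the non-alternating edges is complete bipartite. In rank two, it is a hexagon with repeated vertices. Parity and planarity then determine the alternating tangle structure.
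\end{abstract}

\maketitle

\section{Introduction}

Turaev \cite{Tu} attached a closed surface to each link diagram $D$ in the course of reproving Tait's conjecture on crossing numbers. The genus $g_T(D)$ of this surface is zero for alternating diagrams, and its minimum over the diagrams of a link is one of the standard measures of non-alternation (see \cite{DFKLS,KK}).

Kim \cite{Kim} described the prime diagrams with $g_T(D)=1$ or $2$ by the way their maximal alternating tangles fit together on $S^2$. We give a new and shorter proof of his two classification theorems. The terms used in them are recalled in Sections \ref{sec:genus} and \ref{sec:def}.

\begin{theorem}\label{thm:one}
If $D$ is a prime connected link diagram on $S^2$ and $g_T(D)=1$, then $D$ is a cycle of an even number of alternating $2$-tangles.
\end{theorem}

\begin{theorem}\label{thm:two}
If $D$ is a prime connected link diagram on $S^2$ and $g_T(D)=2$, then, up to a homeomorphism of $S^2$, its alternating tangle structure is of one of the eight types in Figure \ref{fig:types}.
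\end{theorem}

\begin{figure}[ht]
\centering\small
\begin{tabular}{ccc}
\begin{tikzpicture}\threetangles
\draw[rb] (L) to[bend left=70] node[lb,above]{$p$} (T);
\draw[rb] (T) to[bend left=70] node[lb,above]{$q$} (R);
\draw (L)--(T) (T)--(R) (L) to[bend right=70] (T) (T) to[bend right=70] (R);
\end{tikzpicture}
&
\begin{tikzpicture}\twotangles
\draw[rb] (L) to[bend left=55] node[lb,above]{$p$} (R);
\draw[rb] (L) -- node[lb,above]{$q$} (R);
\draw[rb] (L) to[bend right=55] node[lb,above]{$r$} (R);
\end{tikzpicture}
&
\begin{tikzpicture}\threetangles
\draw[rb] (L) -- node[lb,above]{$p$} (T);
\draw[rb] (T) -- node[lb,above]{$q$} (R);
\draw (L) to[bend left=70] (T) (T) to[bend left=70] (R)
      (L) to[bend right=70] (T) (T) to[bend right=70] (R);
\end{tikzpicture}
\\
Type 1: $p,q$ odd & Type 2: $p\equiv q\equiv r \pmod 2$ & Type 3: $p,q$ odd\\[3mm]
\begin{tikzpicture}
\filldraw[fill=green!30,even odd rule] (0,0) circle (1) (0,0) circle (.75);
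\node[tg](I) at (0,0){};\node[tg](O) at (2,0){};
\draw[rb] (I) -- node[lb,above]{$p$} (180:.75);
\draw[rb] (O) -- node[lb,above]{$q$} (0:1);
\draw (I)--(60:.75) (I)--(-60:.75) (O) to[bend right=30] (40:1) (O) to[bend left=30] (-40:1);
\end{tikzpicture}
&
\begin{tikzpicture}\twotangles
\draw[rb] (L) to[bend left=70] node[lb,above]{$p$} (R);
\draw (L) to[bend left=22] (R);
\draw[rb] (L) to[bend right=22] node[lb,above]{$q$} (R);
\draw (L) to[bend right=70] (R);
\end{tikzpicture}
&
\begin{tikzpicture}\threetangles
\draw[rb] (L) to[bend left=70] node[lb,above]{$p$} (T);
\draw[rb] (T) -- node[lb,above]{$q$} (R);
\draw (L)--(T) (L) to[bend right=70] (T)
      (T) to[bend left=70] (R) (T) to[bend right=70] (R);
\end{tikzpicture}
\\
Type 4: $p,q$ odd & Type 5: $p,q$ odd & Type 6: $p,q$ odd
\end{tabular}

\vspace{3mm}
\begin{tabular}{c@{\qquad\qquad}c}
\begin{tikzpicture}
\node[tg](C) at (0,0){};\node[tg](A) at (90:1.25){};
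\node[tg](B) at (210:1.25){};\node[tg](E) at (330:1.25){};
\draw[rb] (C) -- node[lb,right,pos=.3]{$p$} (A);
\draw[rb] (B) -- node[lb,below]{$q$} (E);
\draw (A)--(B) (A)--(E) (C)--(B) (C)--(E);
\end{tikzpicture}
&
\begin{tikzpicture}
\node[tg](N) at (0,1.1){};\node[tg](S) at (0,-1.1){};
\node[tg](A) at (-1.8,0){};\node[tg](B) at (-.5,0){};
\node[tg](C) at (.5,0){};\node[tg](E) at (1.8,0){};
\draw[rb] (A) -- node[lb,above,pos=.7]{$p$} (B);
\draw[rb] (C) -- node[lb,above,pos=.3]{$q$} (E);
\draw (N)--(A) (N)--(B) (N)--(C) (N)--(E) (S)--(A) (S)--(B) (S)--(C) (S)--(E);
\end{tikzpicture}
\\
Type 7: $p,q$ even & Type 8: $p,q$ even
\end{tabular}
\caption{The alternating tangle structures of Turaev genus two.}
\label{fig:types}
\end{figure}

In the figure, the shaded pieces are the alternating tangles and a thin arc is one non-alternating edge. A thick arc labelled $m\ge1$ is a \emph{ribbon of length $m$}: two parallel strands that run through $m-1$ alternating $2$-tangles in a row. Leaving aside the tangles inside ribbons, the types are as follows.
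\begin{itemize}
\item \emph{Types 1, 3, 6.} Each of two $2$-tangles is joined to a $4$-tangle by two edges and a ribbon of odd length, and these three are consecutive around the $4$-tangle. The ribbon is the middle one of the three for neither $2$-tangle (type 1), for both (type 3), or for exactly one (type 6).
\item \emph{Type 4.} Each boundary circle of an annular tangle is joined to a $2$-tangle by two edges and a ribbon of odd length.
\item \emph{Types 2, 5.} Two $3$-tangles are joined by three ribbons whose lengths have equal parity (type 2), or by two ribbons of odd length alternating with two edges (type 5).
\item \emph{Type 7.} Four $2$-tangles are joined like the vertices of a tetrahedron, and two opposite edges are ribbons of even length.
\item \emph{Type 8.} Two $2$-tangles are each joined by single edges to four further $2$-tangles, which are joined in two pairs by ribbons of even length.
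\end{itemize}
The numbering follows the descriptions of Cases 1--8 in the text of \cite{Kim}. The ribbons there hold an even number of $2$-tangles; we allow any number and state the parities separately.

Two earlier proofs are available. Kim compresses the Turaev surface along a cutting loop, splits the resulting diagram into prime factors, and examines the ways of reassembling them. Armond and Lowrance \cite{AL} independently classified the underlying abstract graphs, by means of a recursive algorithm for the genus. Theorem \ref{thm:two} also specifies the embeddings in $S^2$. Our proof needs no surgery and no induction, and it does not deduce genus two from genus one. Both theorems are read off from the formula $g_T(D)=\rank M$ of Theorem \ref{thm:rank}. Kim's application to inadequate links is not treated here.

The objects we use are not new. The graph $G$ of Section \ref{sec:def}, and its duality with the alternating tangles, are due to Bae and Morton \cite{BM}. The curves in the proof of Theorem \ref{thm:rank} are the Heegaard curves of Armond, Druivenga and Kindred \cite{ADK}, who showed that they generate the homology of the Turaev surface. Kim also uses these curves in genus one. Computing a genus as the rank of an intersection matrix modulo two is a familiar device in topological graph theory; see Mohar \cite{Mo}. Our contribution is the observation that this rank determines $G$ almost completely. We prove everything we need, apart from textbook facts about surfaces and plane graphs.

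\section{Turaev genus}\label{sec:genus}

Throughout, $D$ is a connected link diagram on $S^2$ with $c(D)\ge1$ crossings. We view it as a $4$-valent plane graph and color its faces black and white in checkerboard fashion. Giving every crossing the $A$-smoothing produces a family of circles $s_A$, and the $B$-smoothing produces $s_B$. The \emph{Turaev genus} of $D$ is
\[
g_T(D)=\tfrac12\bigl(c(D)+2-|s_A|-|s_B|\bigr).
\]

An edge is \emph{alternating} if it is an overpass at one end and an underpass at the other. At a crossing, the two arcs of the $A$-smoothing run around two opposite corners. Label these corners $A$ and the other two $B$. Then:
\begin{itemize}
\item[$(*)$] On either side of an edge, the corners at its two ends have the same label if and only if the edge is alternating.
\end{itemize}

We use Turaev's band construction of his surface \cite{Tu}; see also \cite{BM,AL}. A regular neighborhood $R$ of $D$ in $S^2$ has a disc for each crossing and a band for each edge. Cut across the band of each non-alternating edge and reglue it with a half twist. By $(*)$, each side of each band now joins corners with the same label. The boundary circles therefore correspond to the circles of $s_A$ and $s_B$. Capping them with discs gives the \emph{Turaev surface} $F(D)$. It is a closed connected surface with $1$-skeleton $D$ and Euler characteristic $c(D)-2c(D)+|s_A|+|s_B|$. Hence
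\begin{equation}\label{eq:dim}
\dim H_1(F(D);\F)=2g_T(D).
\end{equation}

\section{Definitions}\label{sec:def}

The diagram $D$ is \emph{prime} if no simple loop that avoids the crossings and meets $D$ transversally in two points has crossings on both sides.

The \emph{skeleton} of $D$ is the plane graph $G$ dual to the non-alternating edges \cite{BM}. It has one vertex in each face of $D$ that borders a non-alternating edge, and one edge across each such edge. The colors of the faces make $G$ bipartite, and $G$ has no isolated vertices. We call the components of $S^2-G$ \emph{regions}, to distinguish them from the faces of $D$.

\begin{lemma}\label{lem:basic}
Every vertex of $G$ has even degree. If $D$ is prime, then $G$ has no multiple edges.
\end{lemma}

\begin{proof}
As we walk around a face of $D$, the corner label changes exactly along the non-alternating edges, by $(*)$. So there is an even number of them.

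Two edges of $G$ with the same ends form a simple loop that crosses two edges of $D$, once each. Either of these edges of $D$ ends at a crossing on each side of the loop, so $D$ is not prime.
\end{proof}

Thistlethwaite \cite{Th} decomposes $D$ as follows. Mark a short segment in the middle of each non-alternating edge. In each face, join the adjacent ends of consecutive segments by disjoint arcs, so that the segments and arcs bound a polygon. Removing these polygons from $S^2$ leaves the \emph{maximally connected alternating tangles} of $D$. The \emph{alternating tangle structure} is the arrangement on $S^2$ of these pieces and of the non-alternating edges that join them. An \emph{$n$-tangle} has $2n$ endpoints. The structure is a \emph{cycle of alternating $2$-tangles} if it consists of $2$-tangles in discs, placed around a circle, with two parallel edges from each to the next.

The union of the polygons is a regular neighborhood of $G$. Thus \emph{the alternating tangle structure is the plane dual of $G$}: there is one tangle in each region, and a region with $2n$ sides holds an $n$-tangle. It therefore suffices to find $G$ up to a homeomorphism of $S^2$.

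The graph $K_{2,m}$ consists of $m$ paths of length two with common ends. By the Schoenflies theorem, any embedding of it in $S^2$ is homeomorphic to the one in which the ends are the \emph{poles}, the paths are \emph{meridians}, and their midpoints lie on the \emph{equator}.

A \emph{bundle} of size $m\ge1$ in $G$ is a copy of $K_{2,m}$ whose midpoints have degree two in $G$, and whose meridians $P_1,\dots,P_m$ are such that $P_i\cup P_{i+1}$ bounds a region of $G$ for each $i<m$. To \emph{collapse} the bundle is to replace it, together with these $m-1$ regions, by one thick edge labelled $m$. This loses no information. The dual of a bundle of size $m$ is a ribbon of length $m$, so thick edges are dual to the thick arcs of Figure \ref{fig:types}.

\section{Classification of Turaev genus one diagrams}

Let $M$ be the matrix over $\F$ with a row for each black vertex of $G$ and a column for each white vertex, whose entries count the edges between them modulo two.

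\begin{theorem}\label{thm:rank}
For every connected diagram $D$, we have $g_T(D)=\rank M$.
\end{theorem}

\begin{proof}
For each face $f$ of $D$, push the corresponding boundary circle of $R$ slightly into $R$. This gives disjoint simple loops $\lambda_f$. Each band contains two parallel arcs of these loops, one from a black face and one from a white face. When a band is cut and reglued with a half twist, reconnect each of its two arcs to its own continuation. The two arcs then cross once. We obtain simple loops $\lambda_f$ on $F(D)$ such that, for $f\ne f'$, the loops $\lambda_f$ and $\lambda_{f'}$ cross once for each non-alternating edge shared by $f$ and $f'$, and nowhere else.

By Lemma \ref{lem:basic}, each $\lambda_f$ runs through an even number of twisted bands. So it is two-sided, and $\lambda_f\cdot\lambda_f=0$. Apart from zero rows and columns, the matrix of mod $2$ intersection numbers $\lambda_f\cdot\lambda_{f'}$ is therefore
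\[
\begin{pmatrix}0&M\\ M^{T}&0\end{pmatrix}.
\]

The loop $\lambda_f$ is homotopic to the boundary walk of $f$ in $D$. These walks span $H_1(D;\F)$, because $H_1(S^2;\F)=0$. Since $D$ is the $1$-skeleton of $F(D)$, the $\lambda_f$ span $H_1(F(D);\F)$. The intersection form of a closed surface is nondegenerate, so the rank of its matrix on a spanning set equals the dimension of $H_1$. By \eqref{eq:dim}, $2\rank M=2g_T(D)$.
\end{proof}

If $D$ is prime, Lemma \ref{lem:basic} shows that an entry of $M$ is $1$ exactly when the two vertices are adjacent. In particular, no row or column of $M$ is zero.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Since $M$ has rank one over $\F$ and no zero row, all its rows are equal. Since it has no zero column, all its entries are $1$. So $G$ is complete bipartite. The sizes of its two parts are vertex degrees, hence even. As $K_{3,3}$ is not planar, one part has size two, and $G=K_{2,2k}$. Its $2k$ regions are quadrilaterals arranged around the equator, each sharing two edges with the next. The dual is a cycle of $2k$ alternating $2$-tangles.
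\end{proof}

\section{Classification of Turaev genus two diagrams}

In this section $D$ is prime, $g_T(D)=2$, and indices are taken modulo $6$.

\begin{theorem}\label{thm:hex}
The vertices of $G$ can be divided into six possibly empty sets $X_1,\dots,X_6$ so that the neighbors of each vertex of $X_i$ are exactly the vertices of $X_{i-1}\cup X_{i+1}$. The sizes $x_i=|X_i|$ satisfy:
\begin{enumerate}
\item at most one of $x_1,x_3,x_5$ is zero, and at most one of $x_2,x_4,x_6$ is zero;
\item $x_1\equiv x_3\equiv x_5$ and $x_2\equiv x_4\equiv x_6 \pmod 2$;
\item $x_i\le2$ or $x_{i-1}+x_{i+1}\le2$, for each $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:rank}, the row space of $M$ has exactly three nonzero vectors $r_1,r_3,r_5$, and their sum is zero. For odd $i$, let $X_i$ be the set of black vertices whose row is $r_i$. At a white vertex, the entries of $r_1,r_3,r_5$ sum to zero and are not all zero. So exactly one of the three, say $r_i$, vanishes there, and we put the vertex in $X_{i+3}$. Its neighbors are the vertices of $X_{i+2}\cup X_{i+4}$, as required.

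A matrix of rank two has two different rows and two different columns, which gives (1). If $X_i$ is nonempty, then $x_{i-1}+x_{i+1}$ is a vertex degree and so is even. By (1) this holds for two odd and two even values of $i$, which gives (2). If (3) failed, $G$ would contain $K_{3,3}$.
\end{proof}

\begin{lemma}\label{lem:bundle}
Suppose that $x_i>0$, that $x_{i-1}+x_{i+1}=2$, and that the vertices in $X_{i+2}\cup X_{i+3}\cup X_{i+4}$ span a connected subgraph. Then the edges at $X_i$ form a bundle of size $x_i$.
\end{lemma}

\begin{proof}
These edges form a $K_{2,x_i}$ whose poles are not adjacent in $G$. The connected subgraph lies in one region of this $K_{2,x_i}$, and so do the edges that join it to the poles. The other $x_i-1$ regions are regions of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We refer to (1)--(3) of Theorem \ref{thm:hex}. The colors play no further role, so we may rotate or reflect the indices. If some $X_i$ is empty, we arrange that $x_6=0$. Then $x_2$ and $x_4$ are positive and even by (1) and (2), so $x_3\le2$ by (3). This leaves three cases. In the first two, each use of Lemma \ref{lem:bundle} is justified because the subgraph in question is complete bipartite with both parts nonempty.

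\medskip
\noindent\textbf{Case 1.} \emph{No $X_i$ is empty.}

By Euler's formula, a simple bipartite plane graph has a vertex of degree less than four. In $G$ this vertex has degree two, and we may assume it lies in $X_2$. Then $x_1=x_3=1$, and $x_5$ is odd.

If $x_5=1$, then $X_2,X_4,X_6$ give three bundles whose sizes have equal parity. Collapsing them leaves a triangle with three thick edges. Its dual is type 2.

If $x_5\ge3$, then $x_4=x_6=1$ by (3), so $x_2$ is odd. Now $X_2$ and $X_5$ give two bundles of odd size. Collapsing them leaves a square with two opposite thick edges. Its dual is type 5.

\medskip
\noindent\textbf{Case 2.} \emph{$x_6=0$ and $x_3=2$.}

All the $x_i$ are even. By (1) and symmetry we may assume $x_1>0$, and then $x_2=2$ by (3).

If $x_5=0$, then $X_1$ and $X_4$ give two bundles of even size. Collapsing them leaves $K_4$ on $X_2\cup X_3$, with two opposite thick edges. The tetrahedron is the only embedding of $K_4$ in $S^2$, and its dual is type 7.

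If $x_5>0$, then $x_4=2$ by (3), and $X_1$ and $X_5$ give two bundles of even size. Collapsing them leaves a $K_{2,4}$ with poles $X_3$, together with two disjoint thick edges between its equatorial vertices. These must be diagonals of two opposite regions of the $K_{2,4}$. This fixes the embedding, and its dual is type 8.

\medskip
\noindent\textbf{Case 3.} \emph{$x_6=0$ and $x_3\le1$.}

Here $G=G_1\cup G_2$, where $G_1$ is complete bipartite with parts $X_1\cup X_3$ and $X_2$, and $G_2$ is complete bipartite with parts $X_3\cup X_5$ and $X_4$. They meet only in $X_3$, which is empty or a single vertex $z$. All four parts have positive even size, by (1) and (2). Since $K_{3,3}$ is not planar, $G_1=K_{2,p+1}$ and $G_2=K_{2,q+1}$ with $p$ and $q$ odd.

The graph $G_2-X_3$ is connected, so $G_2$ lies in the closure of one region $Q_1$ of $G_1$. Likewise $G_1$ lies in the closure of one region $Q_2$ of $G_2$. If $z$ exists, it lies on both $\partial Q_1$ and $\partial Q_2$. In each $G_j$, set aside one of the two meridians that bound $Q_j$, choosing one through $z$ if $z$ exists. The other meridians form a bundle. Collapsing it turns $G_j$ into a triangle that has one thick edge and bounds a region.

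If $X_3$ is empty, the two triangles cobound an annulus, and the dual is type 4.

Otherwise the triangles meet at $z$. The remaining region is a disc holding a $4$-tangle. Starting from $z$, its boundary runs around one triangle and then around the other. If $z$ is on the equator of $G_j$, the thick edge comes second among the three edges of that triangle. If $z$ is a pole of $G_j$, either meridian of $\partial Q_j$ may be set aside, so the thick edge comes first or last, whichever we prefer. Hence the dual is type 1 if $z$ is a pole of both graphs, type 3 if it is a pole of neither, and type 6 if it is a pole of exactly one.
\end{proof}

We close with three remarks on the list itself. They are not needed for the proofs above.

\begin{remark}
The skeletons of the eight types have the following sizes $(x_1,\dots,x_6)$:
\[
\begin{array}{ll@{\qquad}ll}
1:&(1,p+1,1,q+1,1,0) & 5:&(1,p,1,1,q,1)\\
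2:&(1,p,1,q,1,r)     & 6:&(1,p+1,1,2,q,0)\\
3:&(p,2,1,2,q,0)     & 7:&(p,2,2,q,0,0)\\
4:&(2,p+1,0,q+1,2,0) & 8:&(p,2,2,2,q,0)
\end{array}
\]
Each gives a matrix of rank two. By Theorem \ref{thm:rank}, every connected diagram of one of these types has Turaev genus two.

The types are distinct when all ribbons have length at least two. Indeed, only type 4 has a disconnected skeleton. In the other types the nonempty $X_i$ are the classes of vertices with the same neighbors, so $G$ determines the sequence up to rotation and reflection. The sequences listed are then different.
\end{remark}

\begin{remark}
Each picture in Figure \ref{fig:types} has a mirror symmetry, except those of types 1 and 6. For these two, reflection in the horizontal axis only changes which meridian is set aside in Case 3. So Theorem \ref{thm:two} also holds up to isotopy on $S^2$.
\end{remark}

\begin{remark}
Both parities occur in type 2. The prime diagram whose Tait graph is $K_{2,3}$, with positive edges at one pole and negative edges at the other, has $p=q=r=1$. Adding a triangle of negative edges along the equator, and making the six original edges positive, gives a prime diagram with $p=q=r=2$.
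\end{remark}

\end{document}
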